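\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{A short proof of the asymptotics for first-passage percolation on logarithmic wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider first-passage percolation on the part of $\ZZ^2$ between the horizontal axis and the graph of $f(u)=a\log(1+u)+b\log(1+\log(1+u))$, with weights that vanish with probability $p\in[1/2,1)$ and are otherwise bounded away from zero. Damron and Lam determined the order of the expected passage time from the origin to the line $x=n$, with prefactors explicit in $a$ and $b$. We give a short proof of their theorem from textbook percolation facts. For $p>1/2$, we compare the mean directly to $\sum_{x<n}e^{-f(x)/\xi}$, where $\xi$ is the dual correlation length. The Ornstein-Zernike estimates used in the original proof are replaced by a second moment computation. We also give a short proof, without martingales, of the accompanying variance asymptotics and central limit theorem, assuming only a finite second moment.
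\end{abstract}

\section{Introduction}

\subsection{Background and the model}

\subsubsection{FPP on wedge graphs}

Fix $a>0$ and $b\geq0$, and put
\[
f(u)=a\log(1+u)+b\log(1+\log(1+u)),\qquad u\geq 0.
\]
The \underline{wedge} $\GG=\GG_{a,b}$ is the nearest-neighbor graph on $\{(x,y)\in\ZZ^2:x\geq0,\ 0\leq y\leq f(x)\}$. Give the edges of $\ZZ^2$ i.i.d.~nonnegative weights $(\tau_e)$ whose distribution function $F$ satisfies the gap condition
\begin{equation}\label{eq: gap}
F(0)=F(\delta)=p\quad\text{for some }\delta>0\text{ and }p\in[1/2,1).
\end{equation}
The passage time of a path is the sum of its weights, and $T(A,A')$ is the least passage time of a path in $\GG$ from the set $A$ to the set $A'$. We study $T(0,P(n))$, where $P(n)=\{n\}\times\ZZ$.

First-passage percolation (FPP) on such graphs goes back to Ahlberg \cite{A15}, who showed that passage times grow sublinearly for all $p\geq 1/2$, even when the zero-weight edges do not percolate in the wedge. Damron-Lam \cite{DL25} found the rate of growth under \eqref{eq: gap}. Our purpose is to give a simpler proof of their result.

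\subsubsection{Percolation on wedge graphs}

Write $\PP_q$ for bond percolation on $\ZZ^2$ with parameter $q$. For $0<q<1/2$, the \underline{correlation length} $\xi(q)\in(0,\infty)$ is defined by
\begin{equation}\label{eq: xi}
\PP_q(0\lra(n,0))=e^{-n/\xi(q)+o(n)};
\end{equation}
see \cite[Ch.~6]{G99}. Grimmett (\cite{G83} and \cite[Thm.~11.55]{G99}) proved that the critical probability $p_c(\GG)$ lies in $(1/2,1)$ and solves $\xi(1-p_c(\GG))=a$. The iterated logarithm in $f$ is due to Chayes-Chayes \cite{CC86}, who used it to produce a discontinuous phase transition.

\subsection{Main results}

We write $\phi(n)\lesssim\psi(n)$ if $\limsup_n\phi(n)/\psi(n)\leq1$. The main theorem is \cite[Thm.~1.2]{DL25}.

\begin{thm}[Damron-Lam]\label{thm: mean}
Assume \eqref{eq: gap} and $\EE\tau_e<\infty$. If $p>1/2$, write $\xi=\xi(1-p)$. Set
\[
\phi(n)=\begin{cases}
\dfrac{n}{a\log n}&\text{if }p=1/2,\\[3mm]
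\dfrac{1}{\xi-a}\cdot\dfrac{n^{1-a/\xi}}{(\log n)^{b/\xi}}&\text{if }p>1/2\text{ and }a<\xi,\\[3mm]
\dfrac{(\log n)^{1-b/\xi}}{\xi-b}&\text{if }p>1/2\text{ and }b<a=\xi,\\[3mm]
\log\log n&\text{if }p>1/2\text{ and }b=a=\xi.
\end{cases}
\]
There are $\mathsf c_1,\mathsf C_1>0$, depending on $F$ but not on $a$ or $b$, such that in these four cases
\[
\mathsf c_1\phi(n)\lesssim\EE T(0,P(n))\lesssim\mathsf C_1\phi(n).
\]
In all other cases, $\sup_n\EE T(0,P(n))<\infty$.
\end{thm}

The proof in \cite{DL25} starts from the Ornstein-Zernike analysis of Campanino-Chayes-Chayes \cite{CCC91}. From it, the authors derive crossing estimates for long rectangles. They then cut the wedge into rectangles at the jumps of $\lfloor f\rfloor$ and evaluate the resulting sums case by case.

We keep their reduction to Bernoulli weights, their dual representation, and their lower bound for $p=1/2$. The argument for $p>1/2$ differs in two ways.
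\begin{enumerate}
\item We count dual clusters by their vertices on the bottom boundary, giving each vertex the reciprocal of the number of such vertices in its cluster. This yields the sum $\sum_{x<n}e^{-f(x)/\xi}$ directly. No rectangles are needed, and all cases follow from one integral.
\item The two subcritical estimates needed for this count are proved from scratch in Prop.~\ref{prop: subcritical}. The lower bound comes from the tree-graph inequality of Aizenman-Newman \cite{AN84} and H\"older's inequality. The upper bound concerns only paths confined to a strip, for which it follows from supermultiplicativity.
\end{enumerate}
Estimates of this order are known from \cite{CCC91}, and the reflection and subadditivity arguments in Sec.~\ref{sec: subcritical} are classical \cite[Ch.~6]{G99}. For recent work on point-to-plane connections in the random-cluster model, see D'Alimonte-Manolescu \cite{DM25} and Jiang-Lang-Sun \cite{JLS26}. We use no result of \cite{CCC91,DM25,JLS26}. Bounding critical passage times by the RSW theorem and the BK inequality, as we do for $p=1/2$, goes back to Chayes-Chayes-Durrett \cite{CCD86}.

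The companion result \cite[Thm.~1.3]{DL25} also has a short proof. It is stated there for weights with a finite moment of order greater than four, and the extension to the second moment is outlined in \cite[Rem.~5]{DL25}.

\begin{thm}[Damron-Lam]\label{thm: variance}
Assume \eqref{eq: gap} and $\EE\tau_e^2<\infty$. There are $\mathsf c_2,\mathsf C_2>0$, depending only on $F$, such that whenever $\EE T(0,P(n))\to\infty$, we have
\[
\mathsf c_2\,\EE T(0,P(n))\lesssim\Var T(0,P(n))\lesssim\mathsf C_2\,\EE T(0,P(n))
\]
and
\[
\frac{T(0,P(n))-\EE T(0,P(n))}{\sqrt{\Var T(0,P(n))}}\Rightarrow N(0,1).
\]
\end{thm}

The original proof adapts the martingale of Kesten-Zhang \cite{KZ97}. From that method we take only the idea of splitting passage times at zero-weight crossings. Like Chatterjee-Dey \cite{CD13}, we approximate by a sum of independent line-to-line times, and we bound the variance from below by a projection argument in the style of Wehr-Aizenman \cite{WA90}. We do not treat the versions for general $f$ in \cite[Thms.~1.5 and 1.6]{DL25}.

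Last, \cite[Cor.~1.4]{DL25} follows from Thm.~\ref{thm: mean} without any variance estimate.

\begin{cor}[Damron-Lam]
At $p=p_c(\GG)$, the probability $\theta$ that the origin is in an infinite open cluster of $\GG$ is positive if and only if $b>a$.
\end{cor}
\begin{proof}
Give open edges weight $0$ and closed edges weight $1$. If $\theta>0$, then $\EE T(0,P(n))\leq1/\theta$ by Lem.~\ref{lem: levels}(b) below. Conversely, if the means are bounded, then the nondecreasing sequence $T(0,P(n))$ is a.s.~bounded. This is impossible if all open clusters are finite, so $\theta>0$ by the FKG inequality. Since $a=\xi(1-p)$, Thm.~\ref{thm: mean} says that the means are bounded exactly when $b>a$.
\end{proof}

\subsection{Outline of the paper}

Sec.~\ref{sec: subcritical} contains the subcritical estimates, and Sec.~\ref{sec: mean} completes the proof of Thm.~\ref{thm: mean}. Sec.~\ref{sec: variance}, which is not needed for Thm.~\ref{thm: mean}, proves Thm.~\ref{thm: variance}.

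Besides \eqref{eq: xi} and the FKG and BK inequalities \cite[Ch.~2]{G99}, we use two standard facts about percolation; see \cite[Ch.~3]{BR06} or \cite[Ch.~11]{G99}.
\begin{itemize}
\item \emph{Duality.} A rectangle has either an open left-right crossing or a closed dual top-bottom crossing, but not both. For $p=1/2$ and the rectangle $[0,h+1]\times[0,h]$, each has probability $1/2$.
\item \emph{RSW.} There is $\mathsf k>0$ such that for $p\geq1/2$, in any lattice rectangle of aspect ratio at most $8$, either given pair of opposite sides is joined by an open path with probability at least $\mathsf k$.
\end{itemize}

\section{Subcritical percolation estimates}\label{sec: subcritical}

In this section, $q\in(0,1/2)$ is fixed, $\PP=\PP_q$, and $\xi=\xi(q)$. For $k\in\ZZ$, let $L_k=\ZZ\times\{k\}$, and let $N_k$ be the number of vertices of $L_k$ in the open cluster of the origin. Put
\[
G_k=\EE N_k=\sum_{v\in L_k}\PP(0\lra v)\quad\text{and}\quad g_k=\PP(0\lra(0,k)).
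\]

\subsection{Rough bounds}

By the FKG inequality, $g_k^m\leq g_{mk}$, so \eqref{eq: xi} gives $g_k\leq e^{-|k|/\xi}$. For $v\in L_k$, reflection in $L_k$ and FKG give $\PP(0\lra v)^2\leq g_{2k}$. The same holds with the coordinates exchanged, so
\begin{equation}\label{eq: two_point}
\PP(0\lra v)\leq e^{-\|v\|_\infty/\xi}\quad\text{for all }v\in\ZZ^2.
\end{equation}
Summing over $L_k$, we get $g_k\leq G_k\leq C(1+|k|)e^{-|k|/\xi}$. Hence both $g_k$ and $G_k$ are $e^{-|k|/\xi+o(|k|)}$, and in particular
\begin{equation}\label{eq: K}
K:=\sum_{k\in\ZZ}\frac{G_k^2}{g_k}<\infty.
\end{equation}

\subsection{Bounds up to constants}

A \underline{bridge} of height $h\geq1$ from a vertex of $L_j$ is a path from that vertex to $L_{j+h}$ whose intermediate vertices lie strictly between the two lines. Define
\[
u_h=\PP(\text{there is an open bridge of height $h$ from }0)\quad\text{and}\quad w_h=\EE\left[\frac{\mathbf 1_{\{N_h>0\}}}{N_0}\right].
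\]

\begin{prop}\label{prop: subcritical}
For all $h\geq1$, we have $u_h\leq e^{-h/\xi}$ and $w_h\geq K^{-2}e^{-h/\xi}$.
\end{prop}
\begin{proof}
Reveal the edges having an endpoint strictly below $L_h$. If they contain an open bridge of height $h$ from $0$, select one by a deterministic rule. Its endpoint starts an open bridge of height $k$ with conditional probability $u_k$. Thus $u_{h+k}\geq u_hu_k$, and so $u_h^m\leq u_{mh}\leq G_{mh}$. Taking $m$-th roots and letting $m\to\infty$ proves the first bound.

For $h,k\geq0$, split a self-avoiding path from $0$ to $L_{h+k}$ at a visit to $L_h$. The BK inequality gives $G_{h+k}\leq G_hG_k$. Therefore $G_h^m\geq G_{mh}$, and letting $m\to\infty$ as before,
\begin{equation}\label{eq: G_lower}
G_h\geq e^{-h/\xi}.
\end{equation}
On the other hand, FKG gives, for every $k\in\ZZ$,
\begin{equation}\label{eq: G_shift}
G_h=\sum_{v\in L_{h-k}}\PP(0\lra v+(0,k))\geq G_{h-k}\,g_k.
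\end{equation}

If $0$ is connected to both $v$ and $v'$, then some vertex $z$ is joined to $0$, $v$ and $v'$ by three edge-disjoint open paths, possibly of length zero. By BK, we have the tree-graph inequality
\[
\PP(0\lra v,\ 0\lra v')\leq\sum_z\PP(0\lra z)\PP(z\lra v)\PP(z\lra v').
\]
Summing over $v\in L_i$ and $v'\in L_j$ yields $\EE[N_iN_j]\leq\sum_kG_kG_{i-k}G_{j-k}$. Since $G_{-k}=G_k$, the right side equals $\sum_kG_k^2G_{h-k}$ both for $(i,j)=(0,h)$ and for $(i,j)=(h,h)$. By \eqref{eq: K} and \eqref{eq: G_shift},
\[
\EE[N_0N_h]\leq KG_h\quad\text{and}\quad\EE[N_h^2]\leq KG_h.
\]
Finally, $N_h^3=(\mathbf 1_{\{N_h>0\}}/N_0)\cdot N_0N_h\cdot N_h^2$, so H\"older's inequality gives
\[
G_h^3\leq w_h\,\EE[N_0N_h]\,\EE[N_h^2]\leq w_hK^2G_h^2.
\]
Together with \eqref{eq: G_lower}, this is the second bound.
\end{proof}

\section{Proof of Thm.~\ref{thm: mean}}\label{sec: mean}

Call an edge $e$, and the dual edge crossing it, \underline{open} if $\tau_e=0$ and \underline{closed} otherwise. Let $\tau_1',\tau_2',\dots$ be i.i.d., independent of $(\tau_e)$, with the law of $\tau_e$ given $\tau_e>0$. We begin with some standard observations.

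\begin{lem}\label{lem: levels}
Let $H$ be a finite connected subgraph of $\ZZ^2$ and let $A,A'$ be nonempty sets of its vertices. Among paths in $H$ from $A$ to $A'$, let $D$ be the least number of closed edges and $T_H$ the least passage time.
\begin{enumerate}
\item[(a)] There are $D$ disjoint sets of closed edges of $H$, each meeting every such path.
\item[(b)] If $\PP(D=0)\geq\rho>0$, then $\PP(D\geq k)\leq(1-\rho)^k$ for all $k\geq0$, and so $\EE D\leq1/\rho$.
\item[(c)] We have $T_H\geq\delta D$ a.s., and $T_H$ is stochastically dominated by $\tau_1'+\dots+\tau_D'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d(v)$ be the least number of closed edges on a path in $H$ from $A$ to $v$. It is constant along open edges and changes by at most one along closed ones. For (a), take the sets of edges joining $\{d=k\}$ to $\{d=k+1\}$, for $0\leq k<D$. By (a), if $D\geq k$, then the event $\{D\geq1\}$ occurs $k$ times disjointly, so (b) follows from BK. The first part of (c) is \eqref{eq: gap}. For the second, condition on which edges are open, and use a self-avoiding path with $D$ closed edges.
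\end{proof}

Let $\GG(n)$ be the part of $\GG$ with $x\leq n$, and let $B_n$ be the least number of closed edges on a path in $\GG(n)$ from $0$ to $P(n)$. By (c),
\[
\delta\,\EE B_n\leq\EE T(0,P(n))\leq\EE\tau_1'\cdot\EE B_n,
\]
so it is enough to prove the theorem for $\EE B_n$.

\medskip
\noindent
{\bf I. Dual representation.} Write $\langle x,y\rangle$ for the dual vertex $(x+\frac12,y-\frac12)$, and call $y$ its height. A \underline{barrier} is a dual path $\langle x_0,y_0\rangle,\dots,\langle x_k,y_k\rangle$ with $0\leq x_j<n$ for all $j$ and
\[
y_0=0,\qquad 0<y_j\leq f(x_j)\text{ for }0<j<k,\qquad y_k>f(x_k).
\]
Since $f$ is increasing, a barrier crosses only edges of $\GG(n)$. Any dual path in the columns $0\leq x<n$ from height $0$ to a vertex with $y>f(x)$ contains a barrier: stop at the first such vertex, and start from the last earlier visit to height $0$.

A set $U$ of edges of $\GG(n)$ meets every path in $\GG(n)$ from $0$ to $P(n)$ if and only if there is a barrier crossing only edges of $U$. To see this, apply duality in the rectangle $[0,n]\times[0,\lfloor f(n)\rfloor]$, treating as closed the edges of $U$ and the edges not in $\GG(n)$. A dual top-bottom crossing contains a barrier, and a barrier extends straight upward to such a crossing through edges not in $\GG(n)$. With Lem.~\ref{lem: levels}(a), we conclude that
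\begin{equation}\label{eq: dual}
B_n=\text{maximal number of edge-disjoint closed barriers}.
\end{equation}

When $p>1/2$, the closed dual edges form subcritical percolation with parameter $q=1-p$, and we apply Sec.~\ref{sec: subcritical} to them. For $x\geq0$, let $\mathcal C_x$ be the closed cluster of $\langle x,0\rangle$ in the whole dual lattice. Let $A_x$ be the event that $\mathcal C_x$ contains a vertex at $\ell^\infty$-distance at least $\sqrt x$ from $\langle x,0\rangle$. By \eqref{eq: two_point},
\begin{equation}\label{eq: summable}
\sum_{x\geq0}\PP(A_x)<\infty.
\end{equation}
Because $f'(u)\leq(a+b)/(1+u)$, we can fix an integer $x_*\geq1$ such that
\begin{equation}\label{eq: flat}
f(x)\geq1\text{ and }|f(x')-f(x)|\leq1\quad\text{whenever }x\geq x_*\text{ and }|x'-x|\leq\sqrt x.
\end{equation}
We will compare $\EE B_n$ to
\[
S_n=\sum_{x=0}^{n-1}e^{-f(x)/\xi}.
\]
Terms written $O(1)$ are bounded in $n$, but may depend on $a$, $b$ and $p$.

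\medskip
\noindent
{\bf II. Upper bounds.}

\medskip
\noindent
{\bf II(a). Case $p>1/2$.} A barrier starting at $\langle x,0\rangle$ first steps to $\langle x,1\rangle$, so edge-disjoint barriers have distinct starting points. Suppose that a closed barrier starts at $\langle x,0\rangle$, that $x\geq x_*$, and that $A_x$ fails. By \eqref{eq: flat}, its final height exceeds $f(x)-1$, so it begins with a bridge of height $\lfloor f(x)\rfloor$. Now \eqref{eq: dual}, \eqref{eq: summable} and Prop.~\ref{prop: subcritical} give
\begin{equation}\label{eq: upper}
\EE B_n\leq x_*+\sum_{x_*\leq x<n}\left(u_{\lfloor f(x)\rfloor}+\PP(A_x)\right)\leq e^{1/\xi}S_n+O(1).
\end{equation}

\medskip
\noindent
{\bf II(b). Case $p=1/2$.} Let $m=\lceil n/(\log n)^2\rceil$ and $h=\lfloor f(m)\rfloor$, so that $h\sim a\log n$. The squares $Q_j=[m+jh,m+(j+1)h]\times[0,h]$, $j\geq0$, lie in $\GG$. For each $0\leq j\leq n/h$, take a top-bottom crossing of $Q_j$ and a left-right crossing of $Q_j\cup Q_{j+1}$, each with as few closed edges as possible. By RSW and Lem.~\ref{lem: levels}(b), each has at most $1/\mathsf k$ closed edges in expectation. Together with the segment from $0$ to $(m+h,0)$, these crossings connect $0$ to $P(n)$. Therefore
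\[
\EE B_n\leq m+h+\frac2{\mathsf k}\left(\frac nh+1\right)\sim\frac2{\mathsf k}\cdot\frac n{a\log n}.
\]

\medskip
\noindent
{\bf III. Lower bounds.}

\medskip
\noindent
{\bf III(a). Case $p>1/2$.} Let $x_*\leq x<n/2$. Suppose that $\mathcal C_x$ reaches height $\lfloor f(x)\rfloor+2$ and that $A_x$ fails. Then $\mathcal C_x$ lies in the columns $0,\dots,n-1$, and by \eqref{eq: flat} it has a vertex $\langle x',y\rangle$ with $y>f(x')$. So it contains a closed barrier. Different clusters give disjoint barriers, and hence
\[
B_n\geq\sum_{x_*\leq x<n/2}\frac{\mathbf 1_{\{\mathcal C_x\text{ reaches height }\lfloor f(x)\rfloor+2\}}\,\mathbf 1_{A_x^c}}{\#\{\text{vertices of }\mathcal C_x\text{ at height }0\}},
\]
because each cluster contributes at most one to the sum. Take expectations and use \eqref{eq: summable} and Prop.~\ref{prop: subcritical}:
\begin{equation}\label{eq: lower}
\EE B_n\geq\sum_{x_*\leq x<n/2}\left(w_{\lfloor f(x)\rfloor+2}-\PP(A_x)\right)\geq\frac{e^{-2/\xi}}{2K^2}S_n-O(1).
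\end{equation}
In the last step we used that the terms of $S_n$ decrease, so those with $x<n/2$ make up at least half of it.

\medskip
\noindent
{\bf III(b). Case $p=1/2$.} Let $h=\lfloor f(n)\rfloor$. A path in $\GG(n)$ from $0$ to $P(n)$ contains edge-disjoint left-right crossings of the rectangles $[j(h+1),(j+1)(h+1)]\times[0,h]$ for $0\leq j<\lfloor n/(h+1)\rfloor$. With probability $1/2$, a given one of these rectangles has no open left-right crossing. Thus
\[
\EE B_n\geq\frac12\left\lfloor\frac n{h+1}\right\rfloor\sim\frac12\cdot\frac n{a\log n}.
\]
With II(b), this proves the theorem for $p=1/2$.

\medskip
\noindent
{\bf IV. Evaluating the sum.} For $p>1/2$, the coefficients of $S_n$ in \eqref{eq: upper} and \eqref{eq: lower} depend only on $p$, and
\[
S_n=\int_0^n\frac{\mathrm du}{(1+u)^{a/\xi}(1+\log(1+u))^{b/\xi}}+O(1).
\]
If $a<\xi$, l'H\^opital's rule shows that the integral is asymptotic to $\xi\phi(n)$. If $a=\xi$, it equals $\int_1^{1+\log(1+n)}v^{-b/\xi}\,\mathrm dv$. This is asymptotic to $\xi\phi(n)$ for $b<\xi$, asymptotic to $\log\log n$ for $b=\xi$, and bounded for $b>\xi$. If $a>\xi$, the integral is bounded. This completes the proof of Thm.~\ref{thm: mean}.\qed

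\section{Proof of Thm.~\ref{thm: variance}}\label{sec: variance}

We assume throughout that $\EE\tau_e^2<\infty$ and $\EE T(0,P(n))\to\infty$. We cut the wedge into blocks whose lengths are defined by crossing probabilities. As a result, no case distinction is needed, and neither is Thm.~\ref{thm: mean}.

\subsection{Blocks}

Set $r_0=0$, and choose an integer $r_1$ such that $f(r_1)\geq4$ and $f'\leq1$ on $[r_1,\infty)$. For $i\geq1$, let $r_{i+1}$ be the least integer $t\geq r_i+f(r_i)$ such that
\[
\PP\big(T(P(r_i),P(t))=0\big)\leq\tfrac12.
\]
Such a $t$ exists. Otherwise Lem.~\ref{lem: levels}(b,c) would bound $\EE T(P(r_i),P(t))$ uniformly in $t$, and adding the weights in $\GG(r_i)$ would bound $\EE T(0,P(t))$.

\underline{Block $i$} is the set of edges of $\GG$ whose midpoints have first coordinate in $(r_i,r_{i+1}]$. For $j\leq l$, write $T_{j,l}=T(P(r_j),P(r_l))$. It depends only on blocks $j,\dots,l-1$, and $T_{0,l}=T(0,P(r_l))$. A \underline{top-down crossing} of block $i$ is a path in $\GG\cap\{r_i<x\leq r_{i+1}\}$ from the horizontal axis to a vertex of the form $(x,\lfloor f(x)\rfloor)$. By planarity, it meets every path in $\GG$ from $P(r_i)$ to $P(r_{i+1})$. Let $V_i$ be the least passage time of such a crossing, and define
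\[
Y_i=V_{i-1}+T_{i-1,i+2}+V_{i+1}\quad\text{for }i\geq2.
\]
Let $Y_0=Y_1$ be the total weight of blocks $0$ and $1$.

\begin{lem}\label{lem: Y}
There is a universal $\rho\in(0,1)$ such that $\PP(Y_i=0)\geq\rho$ for $i\geq2$. The family $(Y_i^2)_{i\geq0}$ is uniformly integrable, and $\EE Y_i^2\leq\mathsf C_3$ for $i\geq2$, where $\mathsf C_3$ depends only on $F$.
\end{lem}
\begin{proof}
First, $\PP(T_{i,i+1}=0)\geq\min\{\mathsf k,1/4\}$ for $i\geq1$. If $r_{i+1}=r_i+\lceil f(r_i)\rceil$, this follows from RSW in $[r_i,r_{i+1}]\times[0,\lfloor f(r_i)\rfloor]$. If not, then with probability greater than $1/2$ an open path in $\GG$ joins $P(r_i)$ to $P(r_{i+1}-1)$, and one more horizontal edge is open with conditional probability $p$.

Next let $i\geq2$ and $h=\lfloor f(r_i)/2\rfloor\geq2$. Since $f(r_i)\leq f(r_{i-1})+r_i-r_{i-1}\leq2(r_i-r_{i-1})$, the interval $[r_i-h,r_i+h]$ lies in $[r_{i-1},r_{i+1}]$. On this interval, $h\leq f<4h$. Let $O_i$ be the event that, in $\ZZ^2$, there are an open left-right crossing of $[r_i-h,r_i+h]\times[0,h]$ and open top-bottom crossings of
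\[
[r_i-h+1,r_i]\times[0,4h]\quad\text{and}\quad[r_i+1,r_i+h]\times[0,4h].
\]
By RSW and FKG, $\PP(O_i)\geq\mathsf k^3$. Follow the last two crossings from the bottom until they leave $\GG$. As $0\leq f'\leq1$, they leave from vertices of the form $(x,\lfloor f(x)\rfloor)$. So on $O_i$, blocks $i-1$ and $i$ have open top-down crossings, and these are joined in $\GG$ by the left-right crossing. It follows that $Y_i=0$ on
\[
O_i\cap O_{i+1}\cap\{T_{i-1,i}=T_{i,i+1}=T_{i+1,i+2}=0\},
\]
and FKG gives the first claim.

By Lem.~\ref{lem: levels}(b,c), each of the three terms of $Y_i$ is stochastically dominated by $\tau_1'+\dots+\tau_N'$, where $N$ is an independent variable with $\PP(N\geq k)=(1-\rho)^k$. This sum is square integrable, as is $Y_0$, and the other claims follow.
\end{proof}

For $j\leq i<l$, we measure the influence of block $i$ on $T_{j,l}$ by
\[
\Delta_i(j,l)=T_{j,l}-T_{j,i}-T_{i+1,l}.
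\]
Note that $T_{j,l}-\Delta_i(j,l)$ does not depend on block $i$.

\begin{lem}\label{lem: Delta}
We have $0\leq\Delta_i(j,l)\leq Y_i$. If $V_{i'}=V_{i''}=0$ for some $j\leq i'<i<i''<l$, then $\Delta_i(j,l)=\Delta_i(0,k)$ for all $k\geq l$.
\end{lem}
\begin{proof}
A self-avoiding path from $P(r_j)$ to $P(r_l)$ contains edge-disjoint paths from $P(r_j)$ to $P(r_i)$ and from $P(r_{i+1})$ to $P(r_l)$, so $\Delta_i(j,l)\geq0$. For $i\geq2$, optimal paths for the three terms of $Y_i$ form a connected set shaped like the letter H. It meets $P(r_i)$ and $P(r_{i+1})$, and it meets every path in $\GG$ across block $i-1$ or block $i+1$. Together with optimal paths for $T_{j,i}$ and $T_{i+1,l}$, it therefore connects $P(r_j)$ to $P(r_l)$. For $i\leq1$, use all of blocks $0$ and $1$ instead. This proves the upper bound.

Let $\Gamma,\Gamma'$ be open top-down crossings of blocks $i',i''$. Any path from $P(r_j)$ to $P(r_l)$ meets $\Gamma$ and later $\Gamma'$, and travel along these crossings is free. Hence
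\begin{equation}\label{eq: split}
T_{j,l}=T(P(r_j),\Gamma)+T(\Gamma,\Gamma')+T(\Gamma',P(r_l)).
\end{equation}
Splitting $T_{j,i}$ at $\Gamma$ and $T_{i+1,l}$ at $\Gamma'$ in the same way, we find
\[
\Delta_i(j,l)=T(\Gamma,\Gamma')-T(\Gamma,P(r_i))-T(P(r_{i+1}),\Gamma').
\]
The right side does not involve $j$ or $l$.
\end{proof}

\subsection{Variance bounds}

Since $T_{j,i+1}-T_{j,i}=\Delta_i(j,i+1)$, we have
\begin{equation}\label{eq: sandwich}
\sum_{i=j}^{l-1}T_{i,i+1}\leq T_{j,l}\leq\sum_{i=j}^{l-1}Y_i.
\end{equation}
By construction, $\PP(T_{i,i+1}\geq\delta)\geq1/2$ for $i\geq1$. Thus
\begin{equation}\label{eq: mean_k}
\delta k/2\lesssim\EE T_{0,k}\lesssim\sqrt{\mathsf C_3}\,k.
\end{equation}

We use the Efron-Stein inequality in the following form \cite[Thm.~3.1]{BLM13}. If $Z\in L^2$ is a function of finitely many independent random elements, and $Z_i\in L^2$ is a function of all but the $i$-th, then $\Var Z\leq\sum_i\EE(Z-Z_i)^2$. Applied to the blocks, it gives
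\begin{equation}\label{eq: var_upper}
\Var T_{0,k}\leq\sum_{i<k}\EE\Delta_i(0,k)^2\leq\sum_{i<k}\EE Y_i^2\lesssim\mathsf C_3k.
\end{equation}

For the lower bound, let $2\leq i\leq k-2$, and let $M_i$ be the conditional expectation of $T_{0,k}$ given blocks $i-1,i,i+1$. Resample block $i$ independently, and let $M_i'$ be the new value of $M_i$. With probability at least $\rho/2$, we have $Y_i=0$ before resampling and $T_{i,i+1}\geq\delta$ afterward. On this event, blocks $i-1$ and $i+1$ have open top-down crossings $\Gamma,\Gamma'$ for which $T(\Gamma,\Gamma')$ increases from $0$ to at least $\delta$. The other two terms in \eqref{eq: split} do not depend on block $i$. So $T_{0,k}$ increases by at least $\delta$ whatever the weights in the remaining blocks are, and $M_i'-M_i\geq\delta$. As $M_i'$ and $M_i$ have the same law,
\[
4\Var M_i\geq\EE(M_i'-M_i)^2\geq\rho\delta^2/2.
\]
When $i$ ranges over multiples of $3$, the variables $M_i-\EE M_i$ are projections of $T_{0,k}$ onto mutually orthogonal subspaces of $L^2$. Bessel's inequality gives
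\begin{equation}\label{eq: var_lower}
\Var T_{0,k}\gtrsim\rho\delta^2k/24.
\end{equation}

Given $n$, define $k=k(n)$ by $r_k\leq n<r_{k+1}$. Then $k(n)\to\infty$ and
\begin{equation}\label{eq: last_block}
0\leq T(0,P(n))-T_{0,k}\leq T_{0,k+1}-T_{0,k}\leq Y_k.
\end{equation}
Since $Y_k$ is bounded in $L^2$, the estimates \eqref{eq: mean_k}, \eqref{eq: var_upper} and \eqref{eq: var_lower} also hold with $T(0,P(n))$ in place of $T_{0,k}$. Their constants depend only on $F$, so this proves the first part of the theorem.

\subsection{The CLT}

Fix $m\geq1$, and divide $\{0,\dots,k-1\}$ into consecutive groups $\{j,\dots,l-1\}$ of size $m$, the last one possibly smaller. Let $U$ be the sum over the groups of the independent variables $T_{j,l}$, and put $R=T_{0,k}-U$.

For $i$ in the group $\{j,\dots,l-1\}$, the variable $R-(\Delta_i(0,k)-\Delta_i(j,l))$ does not depend on block $i$. By Lem.~\ref{lem: Delta},
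\[
|\Delta_i(0,k)-\Delta_i(j,l)|\leq Y_i\mathbf 1_{J_i},
\]
where $J_i$ is the event that all of $V_j,\dots,V_{i-1}$ are positive or all of $V_{i+1},\dots,V_{l-1}$ are positive. The $V_i$ are independent, and $\PP(V_i=0)\geq\PP(Y_{i+1}=0)\geq\rho$ for $i\geq1$. Summing two geometric series, we see that $\sum_i\PP(J_i)\leq1+2/\rho\leq3/\rho$ over each group. By the Efron-Stein inequality,
\[
\Var R\leq\sum_{i<k}\EE[Y_i^2\mathbf 1_{J_i}]\lesssim\epsilon_mk,\quad\text{where}\quad\epsilon_m=\frac3{\rho\sqrt m}+\sup_i\EE\left[Y_i^2\mathbf 1_{\{Y_i^2>\sqrt m\}}\right].
\]
Lem.~\ref{lem: Y} shows that $\epsilon_m\to0$ as $m\to\infty$.

Write $\widehat Z=(Z-\EE Z)/\sqrt{\Var Z}$. If $m$ is fixed and large, then \eqref{eq: var_lower} and the last display show that $\liminf_k(\Var U)/k>0$. Also, $U$ has at most $k$ summands, and their squares are uniformly integrable by \eqref{eq: sandwich} and Lem.~\ref{lem: Y}. So Lindeberg's condition holds, and $\widehat U\Rightarrow N(0,1)$ as $n\to\infty$.

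Last, take $Z=T(0,P(n))$. The triangle inequality, \eqref{eq: var_lower} and \eqref{eq: last_block} give
\[
\limsup_{n\to\infty}\EE(\widehat Z-\widehat U)^2\leq\limsup_{n\to\infty}\frac{4\Var(Z-U)}{\Var Z}\leq\frac{96\,\epsilon_m}{\rho\delta^2}.
\]
Letting $m\to\infty$, we conclude that $\widehat Z\Rightarrow N(0,1)$.\qed

\end{document}
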